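\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\area}{\operatorname{area}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rc}{\rho_{\mathrm{contr}}}
\newcommand{\rs}{\rho_{\mathrm{sys}}}

\title[Systolic inequalities without rotational symmetry]{Failure of sharp systolic inequalities for \\ $2$-orbifolds without rotational symmetry}
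\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the sharp systolic inequalities which characterize Besse metrics among rotationally symmetric spindle orbifolds fail on every spindle orbifold once the symmetry is dropped. In particular, we disprove the conjecture that Zoll metrics maximize the contractible systolic ratio among Riemannian metrics on $S^2$. On $S^2$ the counterexamples can be chosen $C^{1,\alpha}$-close to the round metric for every $\alpha<1$, and this range is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The systolic ratio $\rs$ of a Riemannian $2$-sphere is the squared length of a shortest closed geodesic divided by the area. Croke \cite{Cro} proved that it is bounded. It equals $\pi$ for Zoll metrics, i.e.\ metrics whose geodesics are all closed and of the same prime length. Abbondandolo, Bramham, Hryniewicz and Salom\~ao proved that $\rs\le\pi$ holds in a $C^2$-neighbourhood of the round metric \cite{ABHS17}, in a $C^3$-neighbourhood of any Zoll metric \cite{ABHS18}, and for all spheres of revolution \cite{ABHS21}. It does not hold in general, because smoothings of the Calabi--Croke sphere, the double of an equilateral triangle, have ratio close to $2\sqrt3$.

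A way to restore the extremal role of Zoll metrics is to count only closed geodesics, prime or iterated, whose lift to the unit tangent bundle is contractible. If $\ell_{\mathrm{contr}}$ is the least length of such a geodesic, the \emph{contractible systolic ratio} is
\[
 \rc=\frac{\ell_{\mathrm{contr}}^2}{\area}\,.
\]
It equals $4\pi$ for Zoll metrics, and it has been conjectured that
\begin{equation}\label{eq:conj}
 \rc(S^2,g)\le4\pi\quad\text{for every Riemannian metric }g .
\end{equation}
See \cite[Section~1.4]{ABHS18}, where the question is traced to \'Alvarez Paiva and Hutchings and related to Viterbo's conjecture, and \cite[Section~1]{LS}. The Calabi--Croke sphere does not violate \eqref{eq:conj}, cf.\ the recent discussion in \cite[Section~1]{CT}.

Lange and Soethe \cite{LS} proved \eqref{eq:conj} for rotationally symmetric metrics and extended it to the spindle orbifolds $\Oo=S^2(m,n)$, the spheres with two cone points of orders $m,n\ge1$. Their Theorems A, B and C say that rotationally symmetric metrics satisfy
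\begin{equation}\label{eq:LS}
 \rc\le2(m+n)\pi,\qquad \rho_{\mathrm{contr},2}\le\frac{m+n}2\pi,\qquad \rho_k\le\frac{2\pi k^2}{m+n}\,.
\end{equation}
In each case equality holds exactly for Besse metrics, i.e.\ when all geodesics are closed. The second inequality concerns even $m+n$, and $\rho_{\mathrm{contr},2}$ is formed with the closed geodesics whose lifts lie in the subgroup of order two of $\pi_1(T^1\Oo)\cong\Z_{m+n}$. In the third, $k=m+n$ if $m+n$ is odd and $k=(m+n)/2$ otherwise, and $\rho_k$ is formed with the $k$-th shortest closed geodesic. Here iterates are counted and, as in the proof in \cite{LS}, orientations are disregarded. Vialaret \cite{Via} extended the first inequality to all invariant tight contact forms on non-trivial principal circle bundles over $S^2$. This includes Finsler metrics of revolution, but still requires a circle symmetry. Without symmetry, the inequalities are known near Besse metrics in the $C^3$-topology \cite{ABHS18,ALM}, and the first two also in the $C^2$-topology \cite{ABE}.

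We show that the symmetry cannot be removed from any of them, for any $m$ and $n$.

\begin{thmA}
Let $m,n\ge1$ and let $g$ be a rotationally symmetric Besse metric on $S^2(m,n)$. There is a sequence of smooth Riemannian metrics $g_i$, conformal to $g$ and converging to $g$ in $C^{1,\alpha}$ for every $\alpha<\frac12$, such that
\[
 \rc(g_i)>2(m+n)\pi .
\]
The same metrics violate the other inequalities in \eqref{eq:LS}.
\end{thmA}

The case $m=n=1$ disproves conjecture \eqref{eq:conj}. At the round metric we also determine the exact range of H\"older topologies in which local maximality fails.

\begin{thmB}
There is a sequence of smooth Riemannian metrics $g_i$ on $S^2$, converging to the round metric in $C^{1,\alpha}$ for every $\alpha<1$, such that
\[
 \rc(g_i)>4\pi\qquad\text{and}\qquad\rs(g_i)>\pi .
\]
\end{thmB}

Since $\rc\le4\rs$ on $S^2$, neither inequality can hold along a sequence that converges to the round metric in $C^2$, by \cite{ABHS17}.

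Theorem A is a consequence of the following statement about length spectra. It involves no symmetry and applies, for instance, to every Zoll metric on $S^2$. We call a geodesic of a Besse metric \emph{exceptional} if its prime length is smaller than the minimal common period of all geodesics.

\begin{thmC}
Let $(\Oo,g)$ be a closed, connected, oriented Besse $2$-orbifold with minimal common period $T$. There are a number $\kappa>0$ and a sequence of smooth metrics $g_i$, conformal to $g$ and of the same area, such that no closed geodesic of $g_i$, prime or iterated, has its length in $[2T-\kappa,2T]$. The sequence converges to $g$ in $C^{1,\alpha}$ for every $\alpha<\frac12$, and in $C^\infty$ on a neighbourhood of the exceptional geodesics.
\end{thmC}

The closest earlier counterexamples are contact forms. Forms with large systolic ratio were built in \cite{ABHS18} from disk maps which have negative Calabi invariant but no fixed point of negative action. Abbondandolo, Benedetti and Edtmair \cite{ABE} showed that Zoll contact forms are not $C^1$-local maximizers. These constructions do not provide geodesic flows, which are far more rigid, as Croke's bound shows. From \cite{ABHS18} we take the idea of saving volume along orbits that close up too late to be counted. To carry it out with Riemannian metrics we use rapidly oscillating conformal factors. Such a factor deflects a geodesic essentially only where it is tangent to a wave front; this is the principle behind the microlocal study of the Radon transform on Zoll surfaces \cite{Gui}. In the high frequency limit the geodesic flow becomes a composition of periodic shears of the plane whose directions turn once around the origin. We then find shears with potentials of mean zero for which all orbits of period two have positive action.

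The gain obtained in this way is small, and the method gives no control on the curvature. We do not determine the supremum of $\rc$, nor whether \eqref{eq:conj} holds in positive curvature.

Section~\ref{sec:prelim} collects facts on Besse orbifolds and oscillatory integrals. In Section~\ref{sec:kicks} we construct the shears, and in Section~\ref{sec:waves} we realize them by conformal factors. The theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The space of geodesics}\label{sub:space}
Let $(\Oo,g)$ be as in Theorem C. Its singular points are isolated and $T^1\Oo$ is a closed oriented $3$-manifold. By \cite{Eps,Wad} the geodesic flow defines an effective action of $\R/T\Z$ on $T^1\Oo$ which is free outside finitely many orbits. Let $\G$ be the compact orbit space, and let $G\subset\G$ be the open set of non-exceptional geodesics that avoid the singular points. Then $G$ is a smooth surface, on which the reversal of orientation $\gamma\mapsto\gamma^-$ has no fixed points.

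Along a geodesic $\gamma$ we use positively oriented Fermi coordinates $(t,x)$. That is, we pull back the metric and all functions by the normal exponential map to a thin cylinder $\R/2T\Z\times(-r,r)$. This also makes sense if $\gamma$ has self-intersections or meets a singular point. The metric becomes
\[
 \big(1-K(t)x^2+O(x^3)\big)\,dt^2+dx^2 ,
\]
where $K$ is the curvature along $\gamma$. For $\gamma\in G$, a path in $G$ through $\gamma$ consists of graphs $x=\sigma J(t)+O(\sigma^2)$. This identifies $T_\gamma G$ with the space of solutions of $J''+KJ=0$, all of which are $T$-periodic. The Wronskian
\[
 \omega(J_1,J_2)=J_1J_2'-J_1'J_2
\]
is an area form on $G$. Let $E_t$ be the solution with $E_t(t)=0$ and $E_t'(t)=1$. Then
\begin{equation}\label{eq:E}
 \omega(J,E_t)=J(t),\qquad\omega(E_t,\partial_tE_t)=1,\qquad E_{t+T}=E_t .
\end{equation}
Hence $E_t$ rotates counterclockwise with non-zero speed and makes at least one full turn in time $T$.

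\subsection{Conformal perturbations}\label{sub:conformal}
A curve is a geodesic of $e^{2u}g$ if and only if its geodesic curvature with respect to $g$ is the normal derivative of $u$. Parametrized by $g$-arclength, such curves lift to the orbits of a vector field on $T^1\Oo$ that differs from the geodesic vector field by $O(\|\nabla u\|_\infty)$.

Suppose that $u_i\to0$ in $C^1$ and that $c_i$ are closed geodesics of $e^{2u_i}g$ of bounded length. Then a subsequence of the lifts converges uniformly to the lift of a non-constant closed geodesic of $g$. The lengths converge, and the free homotopy classes in $T^1\Oo$ eventually agree with that of the limit.

Assume that the lengths tend to $2T$, and let $\gamma_i$ be the $g$-geodesic with the same initial direction as $c_i$. The Fermi coordinates of $\gamma_i$ induce a local diffeomorphism of unit tangent bundles. So for large $i$ the curve $c_i$ is the graph of a $2T$-periodic function $x_i$ with
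\begin{equation}\label{eq:apriori}
 x_i(0)=x_i'(0)=0,\qquad\|x_i\|_{C^2}=O(\|\nabla u_i\|_\infty).
\end{equation}
For any $C^1$-small $2T$-periodic graph, expanding the length functional of $e^{2u}g$ and its Euler--Lagrange equation gives
\begin{gather}
 \text{length}=2T+\int_0^{2T}\Big(\tfrac12x'^2-\tfrac12Kx^2+u(t,x)\Big)dt+O\big(\|u\|_\infty^2+\|x\|_{C^1}^3\big),\label{eq:length}\\
 x''+Kx=\partial_xu(t,x)+O\big(\|x\|_{C^1}^2+\|\nabla u\|_\infty\|x\|_{C^1}\big).\label{eq:ode}
\end{gather}
The constants depend only on $g$.

\subsection{The harmonic oscillator}\label{sub:osc}
For Theorem B we need a second family of curves, namely the graphs of the solutions of $Z''+Z=0$ in the cylinder $\R/2\pi\Z\times\R$ with coordinates $(\theta,Z)$. In this setting $\G=G\cong\R^2$ denotes the space of solutions, $T=2\pi$ and $K=1$. The coordinates along $\gamma\in G$ are $t=\theta$ and $x=Z-\gamma(\theta)$. The description of $T_\gamma G$, $\omega$ and $E_t$ is the same as in Section~\ref{sub:space}. There are no exceptional curves and no reversal, and conditions that refer to them are void.

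\subsection{Stationary phase}
We need the method of stationary phase with little regularity.

\begin{lemma}\label{lem:phase}
Let $I$ be a compact interval and let $\eps\to0$. Suppose that $\psi_\eps\to\psi$ in $C^2(I,\R)$, and that $a_\eps$ is bounded in $C^1(I)$ and converges uniformly to $a$. If $\psi'$ has no zero, the integrals of $a_\eps e^{2\pi i\psi_\eps/\eps}$ over subintervals of $I$ are uniformly $O(\eps)$. If $\psi''$ has no zero and $\psi'(t_0)=0$ at an interior point, they are uniformly $O(\eps^{1/2})$, and
\[
 \eps^{-1/2}\int_Ia_\eps e^{2\pi i\psi_\eps/\eps}dt=\frac{a(t_0)\,e^{\frac{\pi i}4\sgn\psi''(t_0)}}{|\psi''(t_0)|^{1/2}}\,e^{2\pi i\psi_\eps(t_\eps)/\eps}+o(1),
\]
where $t_\eps$ is the critical point of $\psi_\eps$.
\end{lemma}

\begin{proof}
The first claim follows from one integration by parts. In the second case $|\psi_\eps'(t)|\ge\mathrm{const}\cdot|t-t_\eps|$, so integration by parts bounds the contribution of $|t-t_\eps|\ge R\eps^{1/2}$ by $O(\eps^{1/2}/R)$. On the remaining part substitute $t=t_\eps+\eps^{1/2}\sigma$. Then $(\psi_\eps(t)-\psi_\eps(t_\eps))/\eps\to\psi''(t_0)\sigma^2/2$ uniformly for $|\sigma|\le R$. Letting $R\to\infty$ yields the Fresnel integral.
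\end{proof}

\section{Kick systems}\label{sec:kicks}

\subsection{Closed chains and their action}
In this section $\omega$ is the determinant on $\R^2$. A \emph{potential} is a continuous, piecewise $C^1$ function $V:\R/\Z\to\R$ of mean zero. We write $\partial V(y)$ for the closed interval between its one-sided derivatives at $y$.

\begin{defn}
A \emph{kick system} is a sequence $(v_j,V_j)_{j=1}^M$ of vectors $v_j\in\Z^2\setminus\{0\}$ and potentials $V_j$ such that
\[
 \arg v_1\le\dots\le\arg v_M<\arg v_1+2\pi .
\]
We extend it $M$-periodically. A \emph{closed chain of period $q$} is a $qM$-periodic sequence $z_j\in\R^2$ such that
\[
 z_{j+1}=z_j+f_jv_j\quad\text{with}\quad f_j\in\partial V_j(y_j),\quad y_j:=\omega(z_j,v_j).
\]
Its \emph{action} is
\[
 \A=\sum_{j=1}^{qM}V_j(y_j)-\frac12\sum_{j=1}^{qM}f_jy_j .
\]
\end{defn}

The period is not required to be minimal. Since $f_jy_j=\omega(z_j,z_{j+1})$, the term $\frac12\sum f_jy_j$ is the signed area of the polygon $(z_j)$. Thus translations by $\Z^2$ preserve closed chains and their actions. Modulo these translations the closed chains of period $q$ form a compact set, because the $f_j$ are bounded. So if their actions are all positive, they have a positive lower bound.

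We write $V^\nu\to V$ if the $V^\nu$ are uniformly Lipschitz, converge uniformly to $V$, and every limit of points $(y^\nu,f^\nu)$ with $f^\nu\in\partial V^\nu(y^\nu)$ lies in the graph of $\partial V$. The same compactness argument shows:

\begin{lemma}\label{lem:compact}
If $V_j^\nu\to V_j$ for all $j$, then closed chains of period $q$ of $(v_j,V_j^\nu)$ subconverge modulo $\Z^2$ to a closed chain of period $q$ of $(v_j,V_j)$, and the actions converge. \qed
\end{lemma}

We denote by $F_n(y)=\frac1n(\sin\pi ny/\sin\pi y)^2$ the Fej\'er kernel. It is a non-negative trigonometric polynomial of mean one with $F_n(0)=n$. As it is a non-negative approximate identity, $V*F_n\to V$ in the above sense. Hence \emph{if all closed chains of period $q$ have positive action, we can replace the potentials by trigonometric polynomials and keep this property.}

The aim of this section is the following result.

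\begin{prop}\label{prop:model}
There are a kick system whose potentials are trigonometric polynomials and a number $c>0$ such that every closed chain of period two has action at least $c$.
\end{prop}

\subsection{A system with non-negative actions}
Let $e_0=(1,0)$, $e_1=(0,1)$, $e_2=(-1,-1)$, with indices modulo $3$. These vectors have sum zero and $\omega(e_j,e_{j+1})=1$. Therefore polygons with $z_{j+1}=z_j+f_je_j$ correspond bijectively to sequences $y_j=\omega(z_j,e_j)$, and
\begin{equation}\label{eq:f}
 f_j=y_{j-1}+y_j+y_{j+1}.
\end{equation}
A translation by $\Z^2$ adds to $y$ a $3$-periodic integer sequence with sum zero.

We start with the periodic Bernoulli polynomial $B(y)=\{y\}^2-\{y\}+\frac16$, where $\{y\}$ is the fractional part. We have $B'(y)=2\{y\}-1$ for $y\notin\Z$ and $\partial B(y)=[-1,1]$ for $y\in\Z$. Consequently
\begin{equation}\label{eq:B}
 B(y)\ge\tfrac14f^2-\tfrac1{12}\quad\text{for }f\in\partial B(y),\quad\text{with equality if }y\notin\Z .
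\end{equation}
For a $6$-periodic sequence $y$ we define $f$ by \eqref{eq:f} and set
\[
 S(y)=\sum B(y_j)-\frac12\sum f_jy_j,\qquad(Ly)_j=y_{j-1}-y_j+y_{j+1},
\]
where sums run over $\Z/6\Z$. The operator $L$ is symmetric for the standard scalar product on $\R^6$. We call $y$ a \emph{solution} if $f_j\in\partial B(y_j)$ for all $j$, and a \emph{regular solution} if in addition no $y_j$ is an integer. The solutions are the closed chains of period two of $(e_j,B)$, and $S$ is their action.

\begin{lemma}\label{lem:neutral}
Every solution satisfies $S(y)\ge0$. A regular solution satisfies $Ly\equiv0$ modulo $1$ and is not $3$-periodic.
\end{lemma}

\begin{proof}
Let $\sigma=\sum y_j$ and $d_j=f_j-\sigma/2$. By \eqref{eq:f} we have $d_{j+3}=-d_j$ and $y_{j+3}-y_j=d_{j+2}+d_{j+4}$. Pairing each even index $j$ with $j+3$, we obtain
\begin{equation}\label{eq:S}
 S(y)=\sum B(y_j)-\tfrac14\sigma^2+d_0d_2+d_2d_4+d_4d_0 .
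\end{equation}
If $y_j\notin\Z$, then $f_j\equiv2y_j$, i.e.\ $(Ly)_j\equiv0$ modulo $1$. We distinguish three cases.

\emph{No $y_j$ is an integer.} Then $Ly\equiv0$, which implies $y_{j+3}\equiv-y_j$ and $y_0+y_2+y_4\equiv0$. The first congruence gives $f_{j+3}=-f_j$, so $\sigma=0$. The second gives $\{y_0\}+\{y_2\}+\{y_4\}\in\{1,2\}$, so $f_0+f_2+f_4=\pm1$. By \eqref{eq:B} and \eqref{eq:S},
\[
 S(y)=\tfrac12(f_0+f_2+f_4)^2-\tfrac12=0 .
\]
If $y$ were $3$-periodic, we would have $y_j\equiv\frac12$ for all $j$, which contradicts $Ly\equiv0$.

\emph{All $y_j$ are integers.} From $|\sigma/2\pm d_j|\le1$ we get $|d_j|\le r:=1-|\sigma|/2$, with $r\in[0,1]$. The function $d_0d_2+d_2d_4+d_4d_0$ is affine in each variable, so its minimum on $[-r,r]^3$ is attained at a vertex and equals $-r^2$. Hence $S(y)\ge1-(1-r)^2-r^2\ge0$.

\emph{Some but not all $y_j$ are integers.} After shifting the index and translating we have $y_0=0$ and $y_1\notin\Z$. Then $y_2\equiv y_1$, so $f_2=f_1$ and $y_3=0$. It follows that $f_1=f_2=y_1+y_2$, $f_4=f_5=y_4+y_5$ and $\sum f_jy_j=f_1^2+f_4^2$. By \eqref{eq:B} and $B(0)=\frac16$ we have $\sum B(y_j)\ge\frac12(f_1^2+f_4^2)$.
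\end{proof}

\begin{lemma}\label{lem:stable}
There are $\eta_0,C_0>0$ with the following property. If $y$ is $6$-periodic and $\operatorname{dist}(f_j,\partial B(y_j))\le\eta\le\eta_0$ for all $j$, then there is a solution $y^0$ with $|y-y^0|\le C_0\eta$ and
\[
 S(y)\ge-\tfrac12\langle y-y^0,L(y-y^0)\rangle\ge-C_0\eta^2 .
\]
\end{lemma}

\begin{proof}
Consider the pairs $(y,r)\in\R^6\times[-1,1]^6$ with $f_j-r_j\in\partial B(y_j)$ for all $j$. The graph of $\partial B$ is a locally finite union of closed segments, which are vertical or have slope $2$. So modulo translations these pairs are covered by finitely many compact convex polytopes $\Pi$, each defined by confining every point $(y_j,f_j-r_j)$ to one segment. For small $\eta_0$ only those $\Pi$ that meet $\{r=0\}$ are relevant. Hoffman's theorem \cite{Hof} says that the distance from a point to a non-empty polyhedron is at most a constant times the largest violation of its defining linear constraints. Thus for $(y,r)\in\Pi$ there is $(y^0,0)\in\Pi$ with $|y-y^0|=O(|r|)$.

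Put $x=y-y^0$. Then $B(y_j)=B(y_j^0)+f_j^0x_j+x_j^2$ for all $j$; for a vertical segment this holds because $x_j=0$. Hence $S(y)=S(y^0)-\frac12\langle x,Lx\rangle$, and $S(y^0)\ge0$ by Lemma~\ref{lem:neutral}.
\end{proof}

\subsection{Making the actions positive}
We first deal with period one.

\begin{lemma}\label{lem:W}
There are a trigonometric polynomial $W$ of mean zero and a number $c_1>0$ such that all closed chains of period one of $(e_j,W)$ have action at least $c_1$.
\end{lemma}

\begin{proof}
It suffices to show that for small $\eta>0$ all closed chains of period one of $(e_j,B+\eta(F_4-1))$ have positive action. We view such a chain as a $6$-periodic sequence. By Lemma~\ref{lem:stable} its action is at least
\[
 \eta\big(F_4(y_0)+F_4(y_1)+F_4(y_2)-3\big)-O(\eta^2).
\]
As $\eta\to0$, any sequence of such chains subconverges modulo translations to a $3$-periodic solution. The limit has an integer entry by Lemma~\ref{lem:neutral}, so the bracket tends to a number which is at least $1$.
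\end{proof}

This argument fails for period two because of the regular solutions. However, these form open two-parameter families, and we can insert a small copy of $(e_j,W)$ along them.

\begin{proof}[Proof of Proposition~\ref{prop:model}]
\emph{Step 1: Choice of the data.} Let $\hat e_0,\dots,\hat e_5$ be the vectors
\[
 (1,0),\ (1,1),\ (0,1),\ (-1,0),\ (-1,-1),\ (0,-1).
\]
They satisfy $\hat e_{j-1}-\hat e_j+\hat e_{j+1}=0$ and $\omega(\hat e_j,\hat e_{j+1})=1$. As in \eqref{eq:f}, the closed chains of period one of $(\hat e_j,\mu_jW)$, where $\mu_j\in\R$, correspond to the $6$-periodic sequences $\xi$ with
\begin{equation}\label{eq:six}
 (L\xi)_j=\mu_jW'(\xi_j),\quad\text{and their action is}\quad\sum\mu_jW(\xi_j)-\tfrac12\langle\xi,L\xi\rangle .
\end{equation}
For $(\mu_j)=(1,0,1,0,1,0)$ this is the system of Lemma~\ref{lem:W}, and \eqref{eq:six} is invariant under index shifts. By Lemma~\ref{lem:compact} there is $\delta>0$ such that the action in \eqref{eq:six} is at least $c_1/2$ whenever $(\mu_j)$ is entrywise $\delta$-close to $(1,0,1,0,1,0)$ or to $(0,1,0,1,0,1)$.

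Put $C_1=6\|W\|_\infty+C_0(\|W'\|_\infty+1)^2$ and $\beta=\frac{c_1}{24}(F_n-1)$, where $n$ is so large that $\frac{c_1}{24}(n-6)>C_1+1$. Then $\sum\beta(y_j)\ge-c_1/4$ for all $y$. The set
\[
 \mathcal R=\Big\{\text{solutions }y\ \Big|\ \sum\beta(y_j)\le C_1+1\Big\}
\]
is compact modulo translations and consists of regular solutions.

Let $\Delta=\{(a,b)\mid0<\{a\}<\{b\}\}\subset\R^2/\Z^2$. A regular solution satisfies $y_{j+1}\equiv y_j-y_{j-1}$, so the points $(y_{j-1},y_j)$ lie alternately in the disjoint open triangles $\Delta$ and $-\Delta$. Let $\mu:\R^2/\Z^2\to[0,1]$ be a Fej\'er mean of the indicator function of $\Delta$. We take its order so large that, for every $y\in\mathcal R$, the sequence $\mu(y_{j-1},y_j)$ is $\delta$-close to one of the two alternating patterns above. Finally, let $D$ be an integer larger than the degree of $\mu$ in each variable.

\emph{Step 2: The kick system.} For a large integer $N$ set
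\[
 H(a,b)=N^{-2}\mu(a,b)\,W(Da+Nb).
\]
From now on constants may depend on everything but $N$. Since $W$ has mean zero, the frequencies of $H$ have the form $(lD+l_1,lN+l_2)$ with $l\ne0$ and $|l_1|,|l_2|<D$. Both entries have the sign of $l$. Combining opposite frequencies, we write
\[
 H(a,b)=\sum_\nu U_\nu(p_\nu a+q_\nu b).
\]
Here the number of terms is bounded, $p_\nu=O(1)$ and $q_\nu=O(N)$ are positive integers, and the $U_\nu$ are smooth potentials with $\|U_\nu\|_{C^2}=O(N^{-2})$.

Our system has the three \emph{main kicks} $(e_j,B+N^{-2}\beta)$. Between the main kicks $j-1$ and $j$ we insert the \emph{small kicks} $(p_\nu e_{j-1}+q_\nu e_j,U_\nu)$, ordered by their arguments. As $p_\nu,q_\nu>0$, this is a kick system.

\emph{Step 3: Elimination of the small kicks.} Consider a closed chain of period two, and let $y_j$, $j\in\Z/6\Z$, be the value of $\omega(z,e_j)$ at the $j$-th main kick. Define $f_j$ by \eqref{eq:f}, and put $\mu_j=\mu(y_{j-1},y_j)$ and $X_j=Dy_{j-1}+Ny_j$. We claim that
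\begin{gather}
 f_j-N^{-1}\mu_jW'(X_j)+O(N^{-2})\in\partial B(y_j),\label{eq:eff1}\\
 \A=S(y)+N^{-2}\sum\big(\beta(y_j)+\mu_jW(X_j)\big)+O(N^{-3}).\label{eq:eff2}
\end{gather}

Between the main kicks $j-1$ and $j$ we use the coordinates $a=\omega(z,e_{j-1})$ and $b=\omega(z,e_j)$. This part of the chain starts with $a=y_{j-1}$ and ends with $b=y_j$. A small kick changes $a$ by $-q_\nu U_\nu'=O(N^{-1})$ and $b$ by $p_\nu U_\nu'=O(N^{-2})$. So this part stays in a parallelogram
\begin{equation}\label{eq:box}
 a=y_{j-1}+O(N^{-1}),\qquad b=y_j+O(N^{-2}),
\end{equation}
on which $p_\nu a+q_\nu b=p_\nu y_{j-1}+q_\nu y_j+O(N^{-1})$. Hence the potentials of these small kicks add up to $H(y_{j-1},y_j)+O(N^{-3})$, and the total change of $a$ is
\[
 -\partial_bH(y_{j-1},y_j)+O(N^{-2})=-N^{-1}\mu_jW'(X_j)+O(N^{-2}).
\]
The $j$-th main kick then adds an element of $\partial B(y_j)+N^{-2}\beta'(y_j)$ to $\omega(z,e_{j+1})=-a-b$. The result is $y_{j+1}+O(N^{-2})$, by \eqref{eq:box} for the next index. This proves \eqref{eq:eff1}.

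The $j$-th main edge of the chain lies on the line $\omega(\cdot,e_j)=y_j$. So does the $j$-th edge of the hexagon that corresponds to $y$, whose signed area is $\frac12\sum f_jy_j$. The two polygons therefore differ by six closed polygons with boundedly many vertices, each contained in a parallelogram \eqref{eq:box}. Thus their signed areas differ by $O(N^{-3})$, and \eqref{eq:eff2} follows.

\emph{Step 4: Positivity.} Suppose that there are closed chains of period two with $\A\le0$ for a sequence $N\to\infty$. After translating and passing to a subsequence, $y$ converges to a solution $y^\infty$, by \eqref{eq:eff1}. For large $N$, Lemma~\ref{lem:stable} applies with $\eta=(\|W'\|_\infty+1)/N$, and \eqref{eq:eff2} gives
\[
 0\ge\liminf N^2\A\ge\sum\beta(y_j^\infty)-C_1 .
\]
Hence $y^\infty\in\mathcal R$.

Write $y=y^0+x/N$, where $y^0$ is the solution from Lemma~\ref{lem:stable}; it depends on $N$, and $x$ is bounded. Since $y^\infty$ is regular, $y_j$ and $y_j^0$ lie in the same component of $\R\setminus\Z$ for large $N$. So \eqref{eq:eff1} reads
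\[
 (Lx)_j=\mu_jW'(X_j)+O(N^{-1}).
\]
By Lemma~\ref{lem:neutral} the sequence $Dy^0_{j-1}+Ny^0_j$ is annihilated by $L$ modulo $1$. It is therefore congruent modulo $1$ to a sequence $\vartheta$ with $L\vartheta=0$ and $\vartheta_0,\vartheta_1\in[0,1)$; note that all solutions of this recursion are $6$-periodic. Then $\xi=\vartheta+x$ is bounded and satisfies
\[
 \xi_j\equiv X_j+O(N^{-1}),\qquad L\xi=Lx,\qquad\langle\xi,L\xi\rangle=\langle x,Lx\rangle .
\]
Along a subsequence $\xi$ converges to a solution of \eqref{eq:six} with the weights $\mu(y_{j-1}^\infty,y_j^\infty)$, whose action is at least $c_1/2$ by Step 1. Since $N^2S(y)\ge-\frac12\langle\xi,L\xi\rangle$, we deduce from \eqref{eq:eff2} that $\liminf N^2\A\ge c_1/2-c_1/4>0$ along this subsequence. This is a contradiction.

We fix a large $N$ and replace $B$ by a Fej\'er mean of high order.
\end{proof}

For the rest of the paper we fix $(v_j,V_j)_{j=1}^M$ and $c$ as in Proposition~\ref{prop:model}. We also fix $C>0$ such that, for all $\chi\in[0,1]$, the closed chains of period two of $(v_j,\chi V_j)$ have action at least $-C$. Such a constant exists because the edges of these polygons are uniformly bounded.

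\section{Realizing the kicks by waves}\label{sec:waves}

This section applies both to Besse orbifolds and to the harmonic oscillator.

\subsection{Phase functions}
Let $z:Q\to\R^2$ be a chart of $G$ near $\gamma_0$ that takes $\omega$ to the determinant. We use it to identify $T_\gamma G$ with $\R^2$. If $Q$ is small, then by \eqref{eq:E} there are times $t_1\le\dots\le t_M<t_1+T$ and numbers $\lambda_j>0$, depending smoothly on $\gamma\in Q$, such that
\begin{equation}\label{eq:times}
 v_j=\lambda_jE_{t_j},\qquad\text{and hence}\qquad\omega(J,v_j)=\lambda_jJ(t_j).
\end{equation}
Let $p_j(\gamma)$ be the point of $\gamma$ at time $t_j$. We call the chart \emph{good} if $Q\cap Q^-=\emptyset$ and each $p_j$ is a diffeomorphism onto an open set that meets no exceptional geodesic.

\begin{lemma}\label{lem:chart}
Every $\gamma_0\in G$ lies in a good chart. For a good chart define $\varphi_j$ on $p_j(Q)$ by $\varphi_j(p_j(\gamma))=\omega(z(\gamma),v_j)$. In the coordinates along any $\gamma\in Q$ we then have
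\[
 \partial_t\varphi_j(t_j,0)=0,\qquad\partial_x\varphi_j(t_j,0)=\lambda_j,\qquad h_j:=\partial_t^2\varphi_j(t_j,0)\ne0 .
\]
\end{lemma}

\begin{proof}
Start with any area-preserving chart with $z(\gamma_0)=0$. Rotating it changes the times $t_j(\gamma_0)$ strictly monotonically. Since $\gamma_0$ meets the exceptional geodesics only finitely often, we can assume that no $p_j(\gamma_0)$ lies on one of them.

The $x$-component of $dp_j(J)$ is $J(t_j)$. So $dp_j(E_{t_j})=\kappa_j\partial_t$ for a number $\kappa_j$, and $dp_j$ is invertible if and only if $\kappa_j\ne0$. Choose a vector $e$ that is parallel to no $v_j$, and define a new area-preserving chart $\tilde z$ by $z=\tilde z+\sigma\,\omega(\tilde z,e)^2e$. The constant vector field $v_j$ of the new chart reads $v_j+2\sigma\,\omega(z,e)\,\omega(v_j,e)\,e$ in the old one. At the origin this equals $v_j$, and the derivative of its argument in the direction $v_j$ is $2\sigma\,\omega(v_j,e)^3/|v_j|^2$. Since $\partial_t\arg E_t>0$, the change of chart alters $\kappa_j(\gamma_0)$ by a non-zero multiple of $\sigma$. For all but finitely many $\sigma$, the new chart is therefore good after shrinking $Q$.

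By \eqref{eq:times} we have $d\varphi_j(dp_j(J))=\lambda_jJ(t_j)=\lambda_j\,dx(dp_j(J))$, which gives the first two identities. Now consider a path in $Q$ of graphs $x=\sigma E_{t_j}+O(\sigma^2)$. By the first identity, each of them satisfies $\partial_t\varphi_j+x'\partial_x\varphi_j=0$ at its image under $p_j$. Differentiating at $\sigma=0$ gives $\kappa_jh_j+\lambda_j=0$.
\end{proof}

Write $V_j(y)=\sum_{l\ne0}c_{jl}e^{2\pi ily}$. Given a good chart and $\chi\in C_c^\infty(Q,[0,1])$, we define the \emph{wave}
\begin{equation}\label{eq:wave}
 \eps^{3/2}\sum_{j,l}c_{jl}\,a_{jl}\,e^{2\pi il\varphi_j/\eps},\qquad a_{jl}\circ p_j=\chi\,|lh_j|^{1/2}e^{-\frac{\pi i}4\sgn(lh_j)} .
\end{equation}
Each term is extended by zero outside $p_j(Q)$. The sum is finite, smooth and real-valued.

More generally, let $\chi_1,\dots,\chi_r$ be such cut-off functions in good charts, and assume that their supports and the reverses of their supports are pairwise disjoint. Let $w_\eps$ be the sum of the corresponding waves, and define $\chi:\G\to[0,1]$ by $\chi(\gamma)=\sum_i(\chi_i(\gamma)+\chi_i(\gamma^-))$. We have
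\begin{equation}\label{eq:size}
 \|w_\eps\|_{C^d}=O(\eps^{3/2-d})\qquad\text{for }d=0,1,2 .
\end{equation}

\subsection{The high frequency limit}

\begin{prop}\label{prop:limit}
Let $\eps\to0$ along a sequence and let $\gamma_\eps\to\gamma$ be parametrized curves in $\G$. Let $x=x_\eps$ be smooth $2T$-periodic functions with $x(0)=x'(0)=0$ and $\|x\|_{C^1}=O(\eps^{1/2})$ which, in the coordinates along $\gamma_\eps$, satisfy
\begin{equation}\label{eq:perturbed}
 x''+Kx=\partial_xw_\eps(t,x)+O\big(\eps^{1/2}\|x\|_{C^1}+\eps^2\big).
\end{equation}
Then $\|x\|_{C^1}=O(\eps)$, and a subsequence of
\begin{equation}\label{eq:action}
 \eps^{-2}\int_0^{2T}\Big(\tfrac12x'^2-\tfrac12Kx^2+w_\eps(t,x)\Big)dt
\end{equation}
converges to the action of a closed chain of period two of $(v_j,\chi(\gamma)V_j)$.
\end{prop}

\begin{proof}
Consider a term of the $i$-th wave. A point of its support has the form $p_j(\tilde\gamma)$ with $\tilde\gamma\in\supp\chi_i$. By Lemma~\ref{lem:chart}, the derivative of $\varphi_j$ along $\gamma$ vanishes at this point only if $\gamma$ is tangent there to $\tilde\gamma$ at time $t_j$. This forces $\gamma=\tilde\gamma$ up to orientation. By the disjointness of the supports, and after reversing all curves if necessary, there are two possibilities. Either no phase has a critical point along $\gamma$ on the support of its amplitude, and $\chi(\gamma)=0$. Or $\gamma\in\supp\chi_i$ for exactly one $i$, only the phases $\varphi_j$ of the $i$-th wave have such critical points, and these are the non-degenerate points $t_j$ and $t_{j+M}:=t_j+T$. We treat the second case. In the first the same argument applies with all sums empty, and the limit is $0$, the action of a constant chain.

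By \eqref{eq:size} and \eqref{eq:perturbed} we have $x\to0$ in $C^2$. So Lemma~\ref{lem:phase} applies, on finitely many intervals, to the phases $l\varphi_j(t,x(t))$ of all waves. It shows that
\[
 \int_I\partial_xw_\eps(t,x)\,\eta\,dt=O(\eps\|\eta\|_{C^1})
\]
for all intervals $I\subset[0,2T]$ and all $C^1$ functions $\eta$. The error term in \eqref{eq:perturbed} is $O(\eps)$, so variation of constants gives $\|x\|_{C^1}=O(\eps)$. The error term is then in fact $O(\eps^{3/2})$. After passing to a subsequence, $x/\eps$ converges uniformly to a $2T$-periodic Lipschitz function $X$, and $z(\gamma_\eps)/\eps$ converges modulo $\Z^2$ to some $\zeta\in\R^2$.

The functions $\varphi_j(t,x(t))$ and $\varphi_j(t,0)$ differ by $O(\eps)$ in $C^1$, so their critical points differ by $O(\eps)$. By Lemma~\ref{lem:chart} the critical value of the first function near $t_j$ is
\[
 \omega(z(\gamma_\eps),v_j)+\eps\lambda_jX(t_j)+o(\eps).
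\]
Divided by $\eps$, this converges modulo $1$ to
\[
 y_j:=\omega(\zeta,v_j)+\lambda_jX(t_j),\qquad j=1,\dots,2M .
\]
The amplitudes in \eqref{eq:wave} were chosen to cancel the constant factors in Lemma~\ref{lem:phase}. Hence
\begin{align}
 \eps^{-2}\int_0^{2T}w_\eps(t,x)\,dt&\to\chi(\gamma)\sum_{j=1}^{2M}V_j(y_j),\label{eq:lim1}\\
 \eps^{-1}\int_0^{2T}\partial_xw_\eps(t,x)\,\eta_\eps\,dt&\to\sum_{j=1}^{2M}f_j\lambda_j\eta(t_j),\qquad f_j:=\chi(\gamma)V_j'(y_j),\label{eq:lim2}
\end{align}
whenever the $2T$-periodic functions $\eta_\eps$ are bounded in $C^1$ and converge uniformly to $\eta$.

By \eqref{eq:perturbed} and \eqref{eq:lim2} we have $X''+KX=\sum f_j\lambda_j\delta_{t_j}$ as distributions on $\R/2T\Z$. Thus $X$ agrees with a Jacobi field $J_j$ just before $t_j$, and
\[
 J_{j+1}=J_j+f_j\lambda_jE_{t_j}=J_j+f_jv_j .
\]
If several $t_j$ coincide, we use this formula to define the intermediate fields; they all have the same value at that time. By \eqref{eq:times} the points $z_j=\zeta+J_j$ satisfy $\omega(z_j,v_j)=y_j$. So they form a closed chain of period two of $(v_j,\chi(\gamma)V_j)$.

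Finally, we multiply \eqref{eq:perturbed} by $x$, integrate, and use \eqref{eq:lim2} with $\eta_\eps=x/\eps$. As $\sum f_jv_j=0$, this yields
\[
 \eps^{-2}\int_0^{2T}(x'^2-Kx^2)\,dt\to-\sum f_j\lambda_jX(t_j)=-\sum f_jy_j .
\]
Together with \eqref{eq:lim1} this proves the claim.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Besse orbifolds}
The waves lengthen the closed geodesics near $\{\chi=1\}$ at a negligible cost in area. We treat the remaining geodesics by small bumps. For a smooth function $b$ on $\Oo$ put $Ib(\gamma)=\int_0^Tb(\gamma(t))\,dt$. This is a continuous function on $\G$ which is invariant under reversal.

\begin{lemma}\label{lem:bump}
For every finite set $P\subset\Oo$ and every $\eta>0$ there is a smooth function $b\ge0$ with $\int_\Oo b<\eta$ such that $Ib(\gamma)>1$ whenever $\gamma$ meets $P$.
\end{lemma}

\begin{proof}
Take $0\le b\le2/r$, equal to $2/r$ on the $r$-neighbourhood of $P$ and supported in the $2r$-neighbourhood. Its integral is $O(r)$.
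\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\eta>0$ be small. Apply Lemma~\ref{lem:bump} to a finite set that contains the singular points and a point of each exceptional geodesic, and call the resulting function $b_1$. Then $\{Ib_1\le1\}$ is a compact subset of $G$.

Each $\gamma_0\in G$ has an open neighbourhood, relatively compact in a good chart, whose boundary consists of geodesics passing through one of four points. Indeed, choose two short segments orthogonal to $\gamma_0$ at non-conjugate times. The positions at which nearby geodesics cross them are local coordinates on $G$, and we take a small square in these coordinates.

Cover $\{Ib_1\le1\}$ by such squares $Q_1,\dots,Q_r$, and apply Lemma~\ref{lem:bump} to the corresponding $4r$ points to obtain $b_2$. The compact set $\K=\{I(b_1+b_2)\le1\}$ is invariant under reversal, is covered by the $Q_i$, and meets none of the boundaries of the $Q_i$ and $Q_i^-$. Therefore the sets
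\[
 \K_i=(\K\cap Q_i)\setminus\bigcup_{l<i}(Q_l\cup Q_l^-)
\]
are compact, and $\K$ is the disjoint union of the $\K_i$ and the $\K_i^-$. Choose $\chi_i\in C_c^\infty(Q_i,[0,1])$ equal to $1$ on $\K_i$ such that the supports and their reverses are still pairwise disjoint. Let $w_\eps$ and $\chi$ be as in Section~\ref{sec:waves}, so that $\chi=1$ on $\K$. We set
\[
 b=(C+c)(b_1+b_2),\qquad u_\eps=w_\eps+\eps^2b .
\]
Since $d\varphi_j\ne0$, integration by parts gives $\int_\Oo w_\eps=O(\eps^{5/2})$. Moreover $u_\eps^2=O(\eps^3)$, and so
\begin{equation}\label{eq:area}
 \area(e^{2u_\eps}g)=\area(g)+2\eps^2\int_\Oo b+o(\eps^2).
\end{equation}

Consider closed geodesics of $e^{2u_\eps}g$ with lengths $\ell_\eps\to2T$, for a sequence $\eps\to0$. By \eqref{eq:apriori}, \eqref{eq:ode} and \eqref{eq:size}, a subsequence satisfies the assumptions of Proposition~\ref{prop:limit}. By \eqref{eq:length}, along a further subsequence
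\[
 \eps^{-2}(\ell_\eps-2T)\to\A+2\,Ib(\gamma),
\]
where $\A$ is the action of a closed chain of period two of $(v_j,\chi(\gamma)V_j)$. If $\gamma\in\K$, then $\A\ge c$. Otherwise $\A\ge-C$ and $Ib(\gamma)>C+c$. In both cases the limit is at least $c$.

Let $g_\eps$ be the constant multiple of $e^{2u_\eps}g$ that has the same area as $g$. By \eqref{eq:area} the $g_\eps$-lengths of the geodesics in our subsequence are at least
\[
 2T+\eps^2\Big(c-\frac{4T(C+c)\eta}{\area(g)}\Big)+o(\eps^2).
\]
The constants $c$ and $C$ do not depend on $\eta$, so we may assume that $\eta$ was chosen to make the bracket positive.

The length spectrum of $g$ is discrete. Choose $\kappa\in(0,T)$ such that it misses $[2T-\kappa,2T)$. If $g_\eps$ had closed geodesics with lengths in $[2T-\kappa,2T]$ for a sequence $\eps\to0$, these lengths would tend to $2T$ by Section~\ref{sub:conformal}. This contradicts the last estimate.

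By \eqref{eq:size} and interpolation, $\|u_\eps\|_{C^{1,\alpha}}=O(\eps^{1/2-\alpha})$. Finally, $w_\eps$ vanishes on a fixed neighbourhood of the exceptional geodesics, so the convergence is smooth there.
\end{proof}

\begin{proof}[Proof of Theorem A]
We use the following facts from \cite[Sections~2.3, 3 and 6]{LS}. The metric $g$ has a unique equator, whose length we normalize to $2\pi$. All other prime geodesics have length $T=2\pi k$, and the area is $2\pi(m+n)$. The length that defines $\rc(g)$ is $2\pi(m+n)$, which is $T$ or $2T$. For even $m+n$ the length that defines $\rho_{\mathrm{contr},2}(g)$ is $T$.

Let $g_i$ be the metrics from Theorem C, and let $\ell\in\{T,2T\}$ be the length that defines one of these two ratios for $g$. Suppose that infinitely many $g_i$ have a closed geodesic of length at most $\ell$ whose lift lies in the relevant subgroup of $\pi_1(T^1\Oo)$. By Section~\ref{sub:conformal} and the minimality of $\ell$, these lengths tend to $\ell$. Then the geodesics or their second iterates contradict Theorem C. So for large $i$ the metric $g_i$ violates the first two inequalities in \eqref{eq:LS}.

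By the same argument, closed geodesics of $g_i$ of length at most $T$ can only accumulate at the $j$-th iterates of the equator with $1\le j<k$. The geodesic flow of $g$ is an effective circle action whose isotropy group along the equator has order $k$. Hence the linearized return map of the equator is conjugate to a rotation of order $k$, and these iterates are non-degenerate. As $g_i\to g$ smoothly near the equator, the implicit function theorem shows that for large $i$ there is, up to orientation, only one closed geodesic of $g_i$ near each of them. Thus $g_i$ has at most $k-1$ closed geodesics of length at most $T$. Since its length spectrum is closed and does not contain $T$, we get $\rho_k(g_i)>T^2/\area(g)=2\pi k^2/(m+n)$.
\end{proof}

\subsection{The round sphere}
To improve the H\"older exponent we concentrate the waves in a thin band around one great circle. After rescaling, the great circles in this band become the solutions of the harmonic oscillator. The bumps are replaced by a rotationally symmetric function.

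\begin{proof}[Proof of Theorem B]
Let $g$ be the round metric of curvature one. By a diagonal argument it suffices to treat a fixed $\alpha<1$. Choose an integer $d\ge3$ with $d(1-\alpha)>\alpha-\frac12$, and put $\delta=\eps^d$.

\emph{Step 1: The conformal factor.} In the setting of Section~\ref{sub:osc}, let $r=(Z^2+Z'^2)^{1/2}$ be the amplitude of a solution. Choose $0<r_0<r_1$ such that $\{r\le r_1\}$ lies in a good chart and $C(r_1^2-r_0^2)<cr_0^2/2$. Let $\chi$ be a cut-off function which equals $1$ on $\{r\le r_0\}$ and is supported in $\{r<r_1\}$, and let $w_\eps(\theta,Z)$ be its wave. By the choice of the radii there is a smooth even function $h:\R\to\R$ with $\int_0^\infty h(r)\,r\,dr<0$ such that
\[
 4\pi h\ge-c/2\ \text{ on }[0,r_0],\qquad4\pi h>C\ \text{ on }[r_0,r_1],\qquad h>0\ \text{ on }[r_1,\infty),
\]
and such that $h(r)$ is a constant multiple of $r^{-2-1/(2d)}$ for large $r$. By Abel's inversion formula, the smooth even function
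\[
 b(Z)=\big(Z\Phi(Z)\big)',\qquad\Phi(Z)=\int_0^1\frac{h(Z\tau)\,\tau}{\sqrt{1-\tau^2}}\,d\tau,
\]
satisfies $\int_0^{2\pi}b(r\sin t)\,dt=2\pi h(r)$. Differentiation under the integral shows that $\Phi^{(l)}$, and hence $b^{(l)}$, is $O((1+|Z|)^{-2-l})$ for each $l\ge0$. Moreover, $Z^2\Phi(Z)\to\int_0^\infty h(r)\,r\,dr$ as $Z\to\infty$.

With longitude $\theta$ and latitude $s$ we define the smooth function
\[
 u=\delta^2w_\eps\Big(\theta,\frac s\delta\Big)+\delta^2\eps^2\,b\Big(\frac{\sin s}\delta\Big)
\]
on $S^2$. It satisfies
\[
 \|u\|_\infty=O(\delta^2\eps^{3/2}),\qquad\|\nabla u\|_\infty=O(\delta\eps^{1/2}),\qquad\|\nabla^2u\|_\infty=O(\eps^{-1/2}),
\]
so $\|u\|_{C^{1,\alpha}}=O(\delta^{1-\alpha}\eps^{1/2-\alpha})\to0$. By repeated integration by parts, the integral of the first summand over $S^2$ is smaller than any power of $\eps$. The integral of the second is $4\pi\delta^2\eps^2\Phi(1/\delta)$. Therefore, for small $\eps$,
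\[
 \area(e^{2u}g)=4\pi+8\pi\delta^4\eps^2\Big(\int_0^\infty h(r)\,r\,dr+o(1)\Big)<4\pi .
\]

Since $\rc\le4\rs$, it remains to show that $\ell_{\mathrm{contr}}(e^{2u}g)>4\pi$ for small $\eps$. If this fails, then by Section~\ref{sub:conformal} there are closed geodesics $c_\eps$ with lengths $\ell_\eps\le4\pi$ and $\ell_\eps\to4\pi$, for a sequence $\eps\to0$. Let $R=R_\eps\in[0,1]$ be the maximum of $\sin s$ on the great circle tangent to $c_\eps$ at its initial point. After passing to a subsequence, $R/\delta$ is bounded or tends to infinity.

\emph{Step 2: $R/\delta$ is bounded.} By \eqref{eq:apriori} the curve $c_\eps$ is a graph $s=\delta Z(\theta)$ over the doubly covered equator, with $Z$ bounded in $C^1$. We apply \eqref{eq:length} and \eqref{eq:ode} along the equator. As $\delta\le\eps^3$, we obtain $Z''+Z=\partial_Zw_\eps(\theta,Z)+O(\eps^2)$ and
\[
 \ell_\eps=4\pi+\delta^2\int_0^{4\pi}\Big(\tfrac12Z'^2-\tfrac12Z^2+w_\eps(\theta,Z)+\eps^2b(Z)\Big)d\theta+o(\delta^2\eps^2).
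\]
Let $\gamma_\eps$ be the solution of the harmonic oscillator with the same initial values as $Z$. We may assume that it converges to a solution $\gamma$, of amplitude $r$ say. Then $x=Z-\gamma_\eps$ satisfies the assumptions of Proposition~\ref{prop:limit}, and $\int(Z'^2-Z^2)=\int(x'^2-x^2)$. Along a subsequence we conclude that
\[
 (\delta\eps)^{-2}(\ell_\eps-4\pi)\to\A+4\pi h(r),
\]
where $\A\ge c$ if $r\le r_0$, $\A\ge-C$ if $r_0\le r\le r_1$, and $\A=0$ if $r\ge r_1$. The limit is positive, which is a contradiction.

\emph{Step 3: $R/\delta\to\infty$.} Write $c_\eps$ as a graph $x(t)$ over the tangent great circle as in \eqref{eq:apriori}, and put $\Lambda=\delta^2\eps^{3/2}/R$. We claim that
\begin{equation}\label{eq:cross}
 \int_I\partial_xu(t,\tau x(t))\,\eta(t)\,dt=O(\Lambda\|\eta\|_{C^1}),
\end{equation}
uniformly in $\tau\in[0,1]$, intervals $I\subset[0,4\pi]$ and $C^1$ functions $\eta$.

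Along the curve $(t,\tau x(t))$ we have $\sin s=R\sin(t-t_0)+O(\delta)$ in $C^2$, for some $t_0$. The gradient of the second summand of $u$ is $O(\delta\eps^2(1+|\sin s|/\delta)^{-3})$, so the integral of its norm along this curve is $O(\delta^2\eps^2/R)$. The first summand vanishes outside a bounded number of intervals of length $O(\delta/R)$. On each of them we use the rescaled time $\sigma=Rt/\delta$. Then $Z=s/\delta$ and $\theta$ have bounded second derivatives with respect to $\sigma$, while $|dZ/d\sigma|\to1$ and $d\theta/d\sigma\to0$. By Lemma~\ref{lem:chart} we have $\partial_Z\varphi_j>0$. Hence $|d\varphi_j/d\sigma|$ is bounded away from zero on the supports of the amplitudes. One integration by parts bounds the contribution of the first summand by $O(\delta\eps^{1/2}\cdot\frac\delta R\cdot\eps\,\|\eta\|_{C^1})$. This proves \eqref{eq:cross}.

For $\tau=0$ all higher derivatives with respect to $\sigma$ are bounded as well. So the integral of the first summand of $u$ over the great circle is smaller than any power of $\eps$, and
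\[
 \int_0^{4\pi}u(t,0)\,dt=4\pi\delta^2\eps^2h(R/\delta)+O(\Lambda^2).
\]
The error term in \eqref{eq:ode} is $o(\|x\|_{C^1})$. Variation of constants and \eqref{eq:cross} therefore give $\|x\|_{C^1}=O(\Lambda)$. Applying \eqref{eq:cross} with $\eta=x$ and integrating over $\tau$, we get $\int(u(t,x)-u(t,0))\,dt=O(\Lambda^2)$. Since also $\|u\|_\infty=O(\Lambda)$, formula \eqref{eq:length} yields
\[
 \ell_\eps-4\pi=4\pi\delta^2\eps^2h(R/\delta)+O(\Lambda^2).
\]
The main term is a fixed positive multiple of $\eps^{-1}(\delta/R)^{1/(2d)}\Lambda^2$, which is at least $\eps^{-1/2}\Lambda^2$ because $R\le1$. Hence $\ell_\eps>4\pi$ for small $\eps$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{ABHS21}

\bibitem[ABE]{ABE} A.~Abbondandolo, G.~Benedetti and O.~Edtmair, \emph{Symplectic capacities of domains close to the ball and Banach--Mazur geodesics in the space of contact forms}, arXiv:2312.07363.

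\bibitem[ABHS17]{ABHS17} A.~Abbondandolo, B.~Bramham, U.~L.~Hryniewicz and P.~A.~S.~Salom\~ao, \emph{A systolic inequality for geodesic flows on the two-sphere}, Math. Ann. 367 (2017), 701--753.

\bibitem[ABHS18]{ABHS18} A.~Abbondandolo, B.~Bramham, U.~L.~Hryniewicz and P.~A.~S.~Salom\~ao, \emph{Sharp systolic inequalities for Reeb flows on the three-sphere}, Invent. Math. 211 (2018), 687--778.

\bibitem[ABHS21]{ABHS21} A.~Abbondandolo, B.~Bramham, U.~L.~Hryniewicz and P.~A.~S.~Salom\~ao, \emph{Sharp systolic inequalities for Riemannian and Finsler spheres of revolution}, Trans. Amer. Math. Soc. 374 (2021), 1815--1845.

\bibitem[ALM]{ALM} A.~Abbondandolo, C.~Lange and M.~Mazzucchelli, \emph{Higher systolic inequalities for 3-dimensional contact manifolds}, arXiv:2107.12138.

\bibitem[CT]{CT} J.~Chaidez and S.~Tanny, \emph{The Pu inequality and the Viterbo conjecture with finite symmetry}, arXiv:2610.31906.

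\bibitem[Cro88]{Cro} C.~B.~Croke, \emph{Area and the length of the shortest closed geodesic}, J. Differential Geom. 27 (1988), 1--21.

\bibitem[Eps72]{Eps} D.~B.~A.~Epstein, \emph{Periodic flows on three-manifolds}, Ann. of Math. 95 (1972), 66--82.

\bibitem[Gui76]{Gui} V.~Guillemin, \emph{The Radon transform on Zoll surfaces}, Adv. Math. 22 (1976), 85--119.

\bibitem[Hof52]{Hof} A.~J.~Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Research Nat. Bur. Standards 49 (1952), 263--265.

\bibitem[LS]{LS} C.~Lange and T.~Soethe, \emph{Sharp systolic inequalities for rotationally symmetric $2$-orbifolds}, arXiv:2108.13183.

\bibitem[Via]{Via} S.~Vialaret, \emph{Sharp systolic inequalities for invariant tight contact forms on principal $\mathbb S^1$-bundles over $\mathbb S^2$}, arXiv:2403.02228.

\bibitem[Wad75]{Wad} A.~W.~Wadsley, \emph{Geodesic foliations by circles}, J. Differential Geom. 10 (1975), 541--549.

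\end{thebibliography}

\end{document}
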